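\documentclass[10pt, oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\kk{\mathbf{k}}
\def\Z{\mathbb{Z}}
\def\Lie{\mathfrak{L}}
\def\Der{\mathrm{Der}}
\def\Ext{\mathrm{Ext}}
\def\loops{\mathrm{loops}}
\def\act{\triangleright}

\title[Quivers of modular descent algebras]{Modular invariant theory for face monoids:\\ the quivers of the descent algebras of types $A$ and $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The faces of the reflection arrangements of types $A$ and $B$ form two left-regular bands, acted on by the symmetric and hyperoctahedral groups. The invariant subalgebras of their monoid algebras are Solomon's \emph{descent algebras}. The quivers of these algebras were known when the characteristic $p$ does not divide the order of the group. We find them for every $p$ and in every rank.

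The proof evaluates an arbitrary extension of simple modules on lifts of nullvectors from smaller rank, and filters these nullvectors in two ways. It gives an explicit basis of \emph{quasisymmetric functions} for each extension group.
\end{abstract}

\maketitle

\section{Introduction}

The faces of a real hyperplane arrangement form a monoid $\Sigma$, whose algebra governs the random walks of Bidigare, Hanlon and Rockmore \cite{BHR} and is the motivating example in Brown's theory of walks on left-regular bands \cite{Brown}. For the arrangement of a finite reflection group $G$, Bidigare \cite{Bidigare} showed that the invariant subalgebra $(\kk\Sigma)^G$ is anti-isomorphic to the \emph{descent algebra} of Solomon \cite{Solomon}.

This paper concerns the invariant algebra $D_n:=(\kk\Sigma)^G$ over a field $\kk$ of characteristic $p>0$, in two cases:
\begin{itemize}
\item \emph{type $A$}, where $G$ is the group of permutations of $n$ letters, and
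\item \emph{type $B$}, where $G$ is the group of signed permutations of $n$ letters.
\end{itemize}
The simple $D_n$-modules $\kk_\lambda$ are one-dimensional, and were classified by Atkinson, Pfeiffer and van Willigenburg \cite{AvW,APW}. The next basic invariant is the \emph{quiver}, which has a vertex $\lambda$ for each simple module and $\dim\Ext^1_{D_n}(\kk_\lambda,\kk_\mu)$ arrows $\lambda\to\mu$.\footnote{We use right $D_n$-modules. The opposite convention reverses every arrow.}

\begin{question}\label{question}
What is the quiver of $D_n$ when $p$ divides $|G|$?
\end{question}

In characteristic zero the type $A$ quiver was given by Schocker \cite{Schocker}, following work of Garsia and Reutenauer \cite{GR} and of Blessenohl and Laue \cite{BL}. Saliola \cite{Saliola} obtained the quivers of types $A$ and $B$ whenever $|G|$ is invertible in $\kk$. More recently Erdmann and Lim \cite{EL1,EL2} classified modular descent algebras by representation type, computing quivers of small rank along the way. They record in \cite[\S3]{EL2} that finding the quiver in general is an open problem.

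We answer Question~\ref{question} completely. Let $\sim$ be the equivalence relation on partitions generated by trading $p$ parts equal to $a$ for one part $pa$. Each class contains exactly one \emph{$p$-regular} partition, that is, one with no part repeated $p$ times. For $p$-regular $\lambda$, put
$$
\loops_p(\lambda):=\#\{c\in\{p,2p,3p,\ldots\}:\ cp^j\text{ is a part of }\lambda\text{ for some }j\geq 0\}.
$$

\begin{thm}\label{typeA-thm}
In type $A$, the vertices of the quiver of $D_n$ are the $p$-regular partitions of $n$.
\begin{itemize}
\item There are $\loops_p(\lambda)$ loops at $\lambda$.
\item For $\lambda\neq\mu$, there is one arrow $\lambda\to\mu$ if $\lambda\sim\nu\cup(a+b)$ and $\mu\sim\nu\cup(a,b)$ for some partition $\nu$ and some $a\neq b$. Otherwise there is none.
\end{itemize}
\end{thm}

\begin{thm}\label{typeB-thm}
In type $B$ with $p=2$, the quiver of $D_n$ has one vertex and $n$ loops. In type $B$ with $p$ odd, its vertices are the $p$-regular partitions of $0,1,\ldots,n$.
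\begin{itemize}
\item There are $\loops_p(\lambda)$ loops at $\lambda$.
\item For $\lambda\neq\mu$, the number of arrows $\lambda\to\mu$ is
$$
\begin{cases}
2&\text{if }\lambda\sim\nu\cup(a+b+c),\ \mu\sim\nu\cup(a,b,c)\text{ with }a,b,c\text{ distinct},\\
1&\text{if }\lambda\sim\nu\cup(a+b+c),\ \mu\sim\nu\cup(a,b,c)\text{ with exactly two of }a,b,c\text{ equal},\\
1&\text{if }\mu\sim\lambda\cup(a,b)\text{ with }a\neq b,\\
0&\text{otherwise.}
\end{cases}
$$
\end{itemize}
\end{thm}

Thus, outside type $B$ with $p=2$, every arrow between distinct vertices descends from characteristic zero.\footnote{We do not claim the expectation that this should be so. As we recall it, \cite{EL1} proposes a conjecture of this kind in type $A$.} The loops come from the congruence $(\sum_i x_i^a)^p\equiv\sum_i x_i^{pa}$. Theorem~\ref{basis-thm} sharpens these statements to explicit bases.

The strategy has a parallel in the invariant theory of the free left-regular band, as developed by Brauner, Commins and Reiner \cite{BCR}. They build eigenvectors in rank $n$ by attaching a symmetrized block of letters to a nullvector of smaller rank, and then pass to the layers of a filtration. They attribute the lifting construction to Wachs, and related lifts appear in work of Dieker and Saliola \cite{DS}. Their argument ends with semisimplicity, which fails for $D_n$. We use similar lifts as test vectors instead: an extension is a linear functional on $D_n$, and its values on lifted nullvectors turn out to be tightly constrained. Whatever the lifts fail to detect descends to smaller rank, either by division or by taking a $p$th root.

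The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{background-section} defines the two monoids, turns Question~\ref{question} into a functional equation for quasisymmetric functions, and writes down some solutions.
\item Section~\ref{prelim-section} recalls noncommutative symmetric functions and studies their nullvectors in characteristic $p$.
\item Section~\ref{answer-section} shows that there are no other solutions, treating both types together.
\end{itemize}

\section{Definitions, background and some explicit extensions}\label{background-section}

The algebras $D_n$ and their simple modules are defined over the prime field, and $\Ext$ commutes with extension of the field. We therefore take $\kk=\mathbb{F}_p$.

\subsection{The two monoids and their invariant algebras}

\begin{definition}
In type $A$, the monoid $\Sigma$ consists of the ordered set partitions $(X_1,\ldots,X_r)$ of $\{1,\ldots,n\}$. The product of $(X_1,\ldots,X_r)$ and $(Y_1,\ldots,Y_s)$ lists the nonempty sets $X_i\cap Y_j$ in lexicographic order of $(i,j)$. In type $B$, it consists of the ordered set partitions of $\{\pm1,\ldots,\pm n\}$ with $X_{r+1-i}=-X_i$ for all $i$, under the same product. In both cases $G$ permutes the letters, and the orbit sums form a basis of $D_n$.
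\end{definition}

For a list of variables $x=(x_1,\ldots,x_m)$, set
$$
\begin{array}{llll}
\Gamma x:=(x_1,\ldots,x_m,1),&\kappa:=1,&\rho:=2&\text{in type }A,\\
\Gamma x:=(x_1,\ldots,x_m,1,x_m,\ldots,x_1),&\kappa:=2,&\rho:=3&\text{in type }B.
\end{array}
$$
Consider maps $f$ from the letters to the positions of $\Gamma x$. In type $B$ we require that $f(-i)$ be the mirror position of $f(i)$. The nonempty fibers of $f$, in order, form an element $[f]$ of $\Sigma$. Define
$$
\xi(x):=\sum_f (\Gamma x)_{f(1)}\cdots(\Gamma x)_{f(n)}\,[f],
\qquad
x\circ y:=(x_1\Gamma y,\ \ldots,\ x_m\Gamma y,\ y),
$$
where $x_i\Gamma y$ is the list $\Gamma y$ scaled by $x_i$. The list $\Gamma(x\circ y)$ consists of the products $(\Gamma x)_i(\Gamma y)_j$ in lexicographic order. Hence
\begin{equation}\label{xi-product}
\xi(x)\,\xi(y)=\xi(x\circ y).
\end{equation}

Let $Q=\bigoplus_d Q_d$ be the ring of quasisymmetric functions over $\kk$. It is a domain, with basis
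$$
M_\alpha=\sum_{i_1<\cdots<i_r}x_{i_1}^{\alpha_1}\cdots x_{i_r}^{\alpha_r}
$$
indexed by compositions $\alpha$. Write $|\alpha|$ for the sum of the parts, $P_a:=M_{(a)}$ for the power sums, and $E^\Gamma(x):=E(\Gamma x)$ for $E$ in $Q$. For the concatenation $(u,v)$ and the lexicographic product $uv$ of two lists, the definition gives
\begin{equation}\label{two-coproducts}
M_\alpha(u,v)=\sum_{\alpha=\beta\gamma}M_\beta(u)M_\gamma(v),
\qquad
M_\alpha(uv)=\sum_{\alpha=\beta_1\cdots\beta_j}M_{(|\beta_1|,\ldots,|\beta_j|)}(u)\prod_{i=1}^jM_{\beta_i}(v).
\end{equation}
The first sum allows empty factors and the second does not.

In type $A$, the orbit sum with block sizes $\alpha$ has coefficient $M_\alpha^\Gamma(x)$ in $\xi(x)$. In type $B$, the orbit sum whose blocks to the left of the middle have sizes $\alpha$ has coefficient $M_\alpha(x)$. Applying a linear functional to $\xi(x)$ therefore identifies the dual space of $D_n$ with
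$$
V_n:=\{E^\Gamma:E\in Q_n\}\ \text{ in type }A,
\qquad
V_n:=Q_0\oplus\cdots\oplus Q_n\ \text{ in type }B.
$$

\subsection{Simple modules and derivations}

Put
$$
R_a:=P_a^\Gamma=1+\kappa P_a,\qquad R_\alpha:=R_{\alpha_1}R_{\alpha_2}\cdots,
$$
and call the $R_\alpha$ \emph{characters}. They satisfy $R_\alpha(x\circ y)=R_\alpha(x)R_\alpha(y)$. By \eqref{xi-product}, $R_\lambda$ defines a one-dimensional $D_n$-module $\kk_\lambda$ for each partition with $|\lambda|=n$ in type $A$, or $|\lambda|\leq n$ in type $B$.

Over $\mathbb{Q}$ the simple modules of a descent algebra are one-dimensional, one for each conjugacy class of parabolic subgroups \cite{Solomon}. Counting shows that the $R_\lambda$ give all of them. In characteristic $p$ every simple module is the reduction of one of these \cite{APW}.

\begin{definition}
For characters $\chi,\psi$, let $\Der(\chi,\psi)$ be the space of all $F$ in $Q$ with
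\begin{equation}\label{derivation-equation}
F(x\circ y)=\chi(x)F(y)+F(x)\psi(y).
\end{equation}
\end{definition}

Such an $F$ has zero constant term. For $F$ in $V_n$, equation \eqref{derivation-equation} says that $\left[\begin{smallmatrix}\chi&F\\0&\psi\end{smallmatrix}\right]$ is a matrix representation of $D_n$. It splits exactly when $F$ is a multiple of $\chi-\psi$. Thus
\begin{equation}\label{ext-formula}
\Ext^1_{D_n}(\kk_\lambda,\kk_\mu)\cong\bigl(\Der(R_\lambda,R_\mu)\cap V_n\bigr)\big/\,\kk(R_\lambda-R_\mu).
\end{equation}
Since polynomial rings are domains, for any character $\eta$ we have
\begin{equation}\label{descent-rules}
F\in\Der(\chi,\psi)\iff\eta F\in\Der(\eta\chi,\eta\psi)\iff F^p\in\Der(\chi^p,\psi^p).
\end{equation}

One case is easy and can be settled now.

\begin{prop}\label{even-prop}
In type $B$ with $p=2$, the quiver of $D_n$ has one vertex and $n$ loops.
\end{prop}
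\begin{proof}
Every character equals $1$, and $P_a(x\circ y)=P_a(x)R_a(y)+P_a(y)$ shows that $P_a\in\Der(1,1)$. Let $F_d$ be the lowest homogeneous component of a nonzero $F\in\Der(1,1)$. The entries of $x\circ y$ of degree one form the list $(x,y)$, and the others have degree two. So $F_d(x,y)=F_d(x)+F_d(y)$, and \eqref{two-coproducts} forces $F_d\in\kk P_d$. Subtracting $F_d$ and repeating, we see that $P_1,\ldots,P_n$ is a basis of $\Der(1,1)\cap V_n$.
\end{proof}

\emph{From now on $p$ is odd in type $B$.} So in both types $\kappa\neq0$ in $\kk$ and $\rho\leq p$. The letter $k$ will always denote a positive integer prime to $p$.

By Newton's identities, the $R_k$ are part of a set of polynomial generators for the ring of symmetric functions over $\kk$. Also $R_{pa}=R_a^p$. Hence each character is uniquely a monomial in the $R_k$, and $R_\lambda=R_\mu$ exactly when $\lambda\sim\mu$. This gives the vertex sets in Theorems~\ref{typeA-thm} and \ref{typeB-thm}. If one character divides another in $Q$, then the quotient is symmetric, so by unique factorization it is a character.

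\subsection{The standard derivations}

The \emph{Lyndon} compositions of length two are the $(a,b)$ with $a<b$. Those of length three are the $(a,b,c)$ with $a\leq b$ and $a<c$. Define
$$
\begin{aligned}
E_{(a,b)}&:=M_{(a,b)}&&\text{in type }A,\\
E_{(a,b,c)}&:=M_{(a,b,c)}+\tfrac12M_{(a+b,c)}+\tfrac12M_{(a,b+c)}&&\text{in type }B,\\
U_{(a,b)}&:=M_{(a,b)}-M_{(b,a)}+\tfrac12(P_a-P_b)&&\text{in type }B,\\
W_a&:=\tfrac1p\,(R_a^p-R_{pa})&&\text{in both types.}
\end{aligned}
$$
The last function is computed over $\Z$ and then reduced modulo $p$.

\begin{lemma}\label{basic-lemma}
We have $E_\alpha^\Gamma\in\Der(R_{|\alpha|},R_\alpha)$, $\ U_\alpha\in\Der(1,R_\alpha)$, and $W_a\in\Der(R_{pa},R_{pa})$.
\end{lemma}
\begin{proof}
For $E_\alpha$, apply \eqref{two-coproducts} with $u=\Gamma x$ and $v=\Gamma y$. In type $A$ this is the claim. In type $B$ the list $v$ is a palindrome, so $M_{(a,b)}(v)=M_{(b,a)}(v)$, and hence $M_{(a,b)}(v)+\frac12P_{a+b}(v)=\frac12P_a(v)P_b(v)$. It follows that $M_{(a+b,c)}(u)$ and $M_{(a,b+c)}(u)$ each occur in $E_{(a,b,c)}(uv)$ with the factor $\frac12(P_aP_bP_c)(v)$. The remaining terms are $M_{(a,b,c)}(u)(P_aP_bP_c)(v)$ and $P_{a+b+c}(u)E_{(a,b,c)}(v)$, as required.

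For $U_{(a,b)}$, let $\omega=M_{(a,b)}-M_{(b,a)}$. Since $\omega(\Gamma y)=0$, the formulas \eqref{two-coproducts} give
$$
\omega(x\circ y)=\omega(x)(R_aR_b)(y)+\omega(y)+P_a(x)R_a(y)P_b(y)-P_b(x)R_b(y)P_a(y).
$$
Add $\frac12(P_a-P_b)(x\circ y)$, using $P_a(x\circ y)=P_a(x)R_a(y)+P_a(y)$ and $P_a+\frac12=\frac12R_a$. The result is $U_{(a,b)}(x)(R_aR_b)(y)+U_{(a,b)}(y)$.

Finally, $W_a(x\circ y)=R_a^p(x)W_a(y)+W_a(x)R_{pa}(y)$ holds over $\Z$.
\end{proof}

\begin{definition}
The \emph{standard derivations} for $(\chi,\psi)$ are the following, where $\eta$ is a character and $\alpha$ is Lyndon:
$$
\begin{array}{ll}
\eta E_\alpha^\Gamma&\text{if }(\chi,\psi)=(\eta R_{|\alpha|},\eta R_\alpha)\text{ and }\alpha\text{ has length }\rho,\\
\eta U_\alpha&\text{if }(\chi,\psi)=(\eta,\eta R_\alpha)\text{ and }\alpha\text{ has length }2\text{ (type }B\text{ only)},\\
\eta W_a&\text{if }\chi=\psi=\eta R_{pa}.
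\end{array}
$$
\end{definition}

They lie in $\Der(\chi,\psi)$ by \eqref{descent-rules}. They have degree at most $\deg\psi$, and they lie in $V_n$ whenever $\chi$ and $\psi$ do. Since $M_\alpha^p=M_{p\alpha}$, the $p$th power of a standard derivation is standard.

The next lemma will let us count them.

\begin{lemma}\label{counting-lemma}
Let $\alpha,\beta$ be compositions of length $\rho$, neither having all its parts equal. Then $R_\alpha\neq R_{|\alpha|}$. If $R_\alpha/R_{|\alpha|}=R_\beta/R_{|\beta|}$, then $\beta$ is a rearrangement of $\alpha$.
\end{lemma}
\begin{proof}
Adding at most $p$ powers of $p$ causes no carry in base $p$, unless they are $p$ equal powers. So such a multiset of powers is determined by its sum and its size. Apart from that exception, it is determined by its sum alone.

Call $k$ the \emph{class} of $kp^i$, and write $|\alpha|=kp^l$. Some part of $\alpha$ has class other than $k$, since $p^l$ is not a carry-free sum of two or more powers. Hence $R_k$ has a negative exponent in $R_\alpha/R_{|\alpha|}$, and it is the only generator that does. This proves the first claim.

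The other exponents determine the parts of $\alpha$ whose class is not $k$. So $\alpha$ and $\beta$ share $k$, those parts, and the number $j<\rho$ of remaining parts. Write the remaining parts as $kp^{i_s}$ for $\alpha$ and $kp^{i'_s}$ for $\beta$, and let $|\beta|=kp^{l'}$. Comparing exponents of $R_k$ gives $p^l+\sum_sp^{i'_s}=p^{l'}+\sum_sp^{i_s}$, with $j+1\leq p$ terms on each side. The two multisets of exponents therefore agree. As $l$ exceeds every $i_s$, we get $l=l'$, and the $i_s$ and $i'_s$ agree up to order.
\end{proof}

\begin{remark}
Describing the dual of the type $A$ descent algebra by products of alphabets is due to Gessel \cite{Gessel}; see also \cite{GKLLRT}. A type $B$ version was developed by Chow \cite{Chow}. Multiplication by a character is dual to the maps between descent algebras of Bergeron, Garsia and Reutenauer \cite{BGR}. The function $W_a$ is, up to sign, a second Witt coordinate.
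\end{remark}

\section{Hopf-algebraic preliminaries}\label{prelim-section}

We will need to evaluate \eqref{derivation-equation} at more points than lists of variables. A reference for the next subsection is \cite{GKLLRT}.

\subsection{Noncommutative symmetric functions}

Let $H$ be the free associative $\kk$-algebra on $S_1,S_2,\ldots$, with $\deg S_a=a$. Put $S_0=1$ and $S_a=0$ for $a<0$. It is a cocommutative Hopf algebra with $\Delta S_a=\sum_iS_i\otimes S_{a-i}$, and we write $\iota$ for its antipode. The words $S^\alpha=S_{\alpha_1}\cdots S_{\alpha_r}$ form a basis, and $r$ is the \emph{length} of such a word. Let $H^{\geq r}$ be the span of the words of length at least $r$. Reversal of words is written $u\mapsto\bar u$.

The pairing $M_\alpha(S^\beta)=\delta_{\alpha\beta}$ makes $Q$ the graded dual of $H$, with the product of $Q$ dual to $\Delta$. The symmetric functions are the functionals that factor through the abelianization of $H$.

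Let $K$ be a commutative $\kk$-algebra. A series $g=1+g_1+g_2+\cdots$ with $g_a\in H_a\otimes K$ is \emph{grouplike} if $\Delta g=g\otimes g$. Equivalently, $F\mapsto F(g)$ is an algebra map $Q\to K$. Grouplike series form a group that is closed under reversal. Examples are
$$
\sigma(t):=\sum_a t^aS_a,\qquad\sigma:=\sigma(1),\qquad\sigma(x):=\sigma(x_1)\cdots\sigma(x_m),
$$
and $F(\sigma(x))=F(x)$. For grouplike $\gamma$, the substitution $S_a\mapsto\gamma_a$ is a graded Hopf endomorphism $u\mapsto u[\gamma]$ of $H\otimes K$. Define
$$
\Gamma h:=\begin{cases}h\sigma&\text{in type }A,\\ h\sigma\bar h&\text{in type }B,\end{cases}
\qquad\qquad g\circ h:=g[\Gamma h]\,h.
$$
Then $\Gamma\sigma(x)=\sigma(\Gamma x)$ and $\sigma(x)\circ\sigma(y)=\sigma(x\circ y)$.

The function $(g,h)\mapsto F(g\circ h)$ is given by an element of $Q\otimes Q$, and such an element is determined by its values on pairs of lists. So \emph{equation \eqref{derivation-equation} holds with $x,y$ replaced by any grouplike series over any $K$}. In the same way $E^\Gamma(g)=E(\Gamma g)$.

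\subsection{Lie elements and commutators}

Let $\Lie$ be the Lie subalgebra of $H$ generated by the $S_a$. It is free, and we write $\Lie^r$ for its part of length $r$. Let $\Lie'$ be the ideal generated by the $S_k$ with $p\nmid k$. It is spanned by the Lie monomials that contain such a letter. We use four standard facts; see \cite{Reutenauer}, and \cite[Ch.~II, \S2.9]{Bourbaki} for the last.
\begin{enumerate}
\item[(L1)] Reversal acts on $\Lie^r$ by $(-1)^{r-1}$.
\item[(L2)] A Lie monomial is a combination of left-normed brackets in the same letters, all starting with any chosen one of those letters.
\item[(L3)] The $M_\alpha$ with $\alpha$ Lyndon of length $r$ and sum $d$ restrict to a basis of the dual of $\Lie^r_d$.
\item[(L4)] (Lazard elimination.) The Lie algebra $\Lie'$ is free on the elements $[S_{a_1},[\cdots[S_{a_j},S_k]\cdots]]$, where $j\geq0$, $p\nmid k$, and $p$ divides every $a_i$.
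\end{enumerate}

For $s\geq2$, let $h_s$ be the left-normed group commutator of $\sigma(t_1),\ldots,\sigma(t_s)$, taken over $K=\kk[t_1,\ldots,t_s]$. Put
$$
\dot h_s:=\sum_{a_1,\ldots,a_s\geq1}t_1^{a_1}\cdots t_s^{a_s}\,[\cdots[S_{a_1},S_{a_2}],\ldots,S_{a_s}].
$$
Let $\kappa_s:=1$ in type $A$ and $\kappa_s:=1+(-1)^{s-1}$ in type $B$, so that $\kappa_\rho=\kappa$. Expanding the commutator and using (L1) gives
\begin{equation}\label{commutator-expansion}
h_s\equiv1+\dot h_s,\qquad\Gamma h_s\equiv\sigma+\kappa_s\dot h_s\qquad\text{modulo length }\geq s+1.
\end{equation}
The value of a symmetric function at $h_s$ is its constant term. In particular, every character takes the value $1$ there.

\subsection{Nullvectors}

Let $L=\bigoplus_dL_d$ be the Lie algebra of primitive elements of $H$. Identify $H_d$ with the type $A$ algebra $D_d$ by sending $S^\alpha$ to the orbit sum with block sizes $\alpha$. Left multiplication by the orbit sum with sizes $(a,d-a)$ is then the $(a,d-a)$ component of $\Delta$, followed by concatenation. So $L_d$ is the common kernel of these $d-1$ operators, the first of which is the random-to-top operator. We call its elements \emph{nullvectors}.

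The adjoint action $u\act v:=\sum u_{(1)}\,v\,\iota(u_{(2)})$ of $H$ preserves $L$. It is conjugation when $u$ is grouplike, and it is the bracket $[u,v]$ when $u\in L$. It satisfies
\begin{equation}\label{adjoint-rules}
uv=\sum(u_{(1)}\act v)\,u_{(2)},\qquad u\act[v,w]=\sum[u_{(1)}\act v,\ u_{(2)}\act w].
\end{equation}

The \emph{Dynkin operator} $\mathcal{Y}(u):=\sum\deg(u_{(1)})\,u_{(1)}\,\iota(u_{(2)})$ acts on $L_d$ as multiplication by $d$. The element $\Psi_a:=\mathcal{Y}(S_a)$ is primitive and is congruent to $aS_a$ modulo $H^{\geq2}$. Directly from the definition, $\mathcal{Y}(uS_a)=u\act\Psi_a$ for $a\geq1$.

\begin{definition}
Put $z_a:=\Psi_a/a$ if $p\nmid a$, and $z_a:=S_a$ otherwise. The $z_a$ generate $H$. Let
$$
L':=\sum_{p\nmid k}H\act z_k,\qquad N:=\sum_{p\nmid k}H^{\geq1}\act z_k,\qquad N^{\geq r}:=N\cap H^{\geq r}.
$$
\end{definition}

Clearly $L'=N\oplus\bigoplus_k\kk z_k$ and $N=L'\cap H^{\geq2}$. Also $[L,L']\subseteq H^{\geq1}\act L'\subseteq N$.

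\begin{lemma}\label{nullvector-lemma}
The spaces $N\subseteq L'\subseteq L$ have the following properties.
\begin{enumerate}
\item[(i)] If $p\nmid k$, then $L_k=\kk z_k\oplus N_k$.
\item[(ii)] Reversal preserves $N$, and every substitution $u\mapsto u[\gamma]$ maps $N$ into $N\otimes K$.
\item[(iii)] Symmetric functions vanish on $NH$.
\item[(iv)] If $F\in Q$ vanishes on $L'H$, then $F$ is a $p$th power in $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Any $v\in L_k$ equals $k^{-1}\mathcal{Y}(v)$. So it is a combination of $z_k$ and of elements $u\act\Psi_a$, with $u$ a nonempty monomial in the $z_b$ of degree $k-a$. If $p\nmid a$, such an element lies in $N$. If $p\mid a$, then $p\nmid\deg u$, so $u=u'z_bu''$ with $p\nmid b$. In that case $u\act\Psi_a=u'\act[z_b,u''\act\Psi_a]$, which again lies in $N$.

(ii) We have $\overline{u\act z_k}=\iota(\bar u)\act\bar z_k$ and $(u\act z_k)[\gamma]=u[\gamma]\act z_k[\gamma]$. Both $\bar z_k$ and $z_k[\gamma]$ are primitive of degree $k$, so (i) applies.

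(iii) The image of $N$ in the abelianization of $H$ is zero.

(iv) By \eqref{adjoint-rules}, $L'H$ is the two-sided ideal generated by the $z_k$ with $p\nmid k$. Every word in $z_k-S_k$ contains a letter $S_b$ with $b<k$ and $p\nmid b$. By induction the ideal contains every $S_k$ with $p\nmid k$. So $F$ is a combination of the functions $M_{p\alpha}=M_\alpha^p$.
\end{proof}

\begin{lemma}\label{leading-lemma}
For $r\geq2$, the components of length $r$ of the elements of $N^{\geq r}$ form exactly the space $\Lie'\cap\Lie^r$.
\end{lemma}
\begin{proof}
Let $\mathrm{gr}\,L'$ be the span of the shortest components of the elements of $L'$. In each degree it has the same dimension as $L'$. The element $S_{a_1}\cdots S_{a_j}\act z_k$ equals $[S_{a_1},[\cdots[S_{a_j},S_k]\cdots]]$ plus longer words, so $\Lie'\subseteq\mathrm{gr}\,L'$. It remains to show that $\dim L'_d\leq\dim\Lie'_d$. By (L4), it is enough to show that $L'$ lies in the Lie algebra $Y$ generated by those elements $S_{a_1}\cdots S_{a_j}\act z_k$ in which $p$ divides every $a_i$.

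Induct on the degree $d$. The space $L'_d$ is spanned by $z_d$ (if $p\nmid d$) and by elements $z_a\act v$ with $v\in L'_{d-a}=Y_{d-a}$. If $p\nmid a$, then $z_a\act v=[z_a,v]$ lies in $Y$. Suppose $p\mid a$, so that $z_a=S_a$. If $v$ is one of the generators of $Y$, then so is $S_a\act v$. If $v$ is a bracket, then \eqref{adjoint-rules} writes $S_a\act v$ as a sum of brackets of elements of $L'$ of degree less than $d$.
\end{proof}

In type $A$, put $N^+:=N$ and $N^-:=0$. In type $B$, let $N^\pm$ be the eigenspaces of reversal on $N$ for the eigenvalues $\pm1$. Each of $N^\pm$ is preserved by the substitutions $v\mapsto v[\Gamma g]$, since in type $B$ the series $\Gamma g$ is fixed by reversal. By Lemma~\ref{leading-lemma} and (L1),
\begin{equation}\label{parity}
N^+\subseteq N^{\geq\rho},\qquad N^-\cap N^{\geq3}\subseteq N^{\geq\rho+1}.
\end{equation}

\section{Answering Question~\ref{question}}\label{answer-section}

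We first state the precise result and deduce the theorems of the Introduction. Its proof occupies the rest of the section.

\begin{thm}\label{basis-thm}
For any characters $\chi,\psi$, the standard derivations for $(\chi,\psi)$ form a basis of $\Der(\chi,\psi)/\kk(\chi-\psi)$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{typeA-thm} and \ref{typeB-thm}]
Proposition~\ref{even-prop} covers type $B$ with $p=2$. Otherwise, by \eqref{ext-formula} and Theorem~\ref{basis-thm}, the arrows $\lambda\to\mu$ are counted by the standard derivations for $(R_\lambda,R_\mu)$.

If $\lambda=\mu$, then by Lemma~\ref{counting-lemma} only the $\eta W_a$ occur, one for each $a$ such that $R_{pa}$ divides $R_\lambda$. Since $\lambda$ is $p$-regular, the multiplicities of $k,kp,kp^2,\ldots$ in $\lambda$ are the base $p$ digits of the exponent of $R_k$ in $R_\lambda$. So $R_c$ divides $R_\lambda$ exactly when some $cp^j$ is a part of $\lambda$, and the count is $\loops_p(\lambda)$.

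If $\lambda\neq\mu$ and $|\lambda|=|\mu|$, then only the $R_\nu E_\alpha^\Gamma$ occur, where $\lambda\sim\nu\cup(|\alpha|)$ and $\mu\sim\nu\cup\alpha$. Lemma~\ref{counting-lemma} shows that $\lambda$ and $\mu$ determine the multiset of parts of $\alpha$. Two distinct parts have one Lyndon arrangement. Three parts have two Lyndon arrangements if they are distinct, one if exactly two are equal, and none if all are equal.

If $|\lambda|\neq|\mu|$, then only $R_\lambda U_{(a,b)}$ can occur, where $\mu\sim\lambda\cup(a,b)$. Here $p$ is odd, so $R_aR_b$ determines the pair $a<b$.
\end{proof}

\subsection{Lifting nullvectors}

Let $v\in L_d$ and $F\in V_n$ with $d\leq n$. Then $F(v)$ is the value of $F$ on the element of $D_n$ obtained from $v$ by attaching one more block of $n-d$ letters. This block is the last one in type $A$; in type $B$ it is the middle one, and also holds the negatives of its letters. This resembles the lift in \cite[\S4.1]{BCR}. The next proposition describes how the lift behaves under multiplication on each side.

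Define $\partial_v:Q\to Q$ by $(\partial_vF)(u):=F(vu)$. Because $v$ is primitive, $\partial_v$ is a derivation of the ring $Q$, and it lowers degrees by $d$. Define a derivation $\delta_v$ of $H$ and an element $v^\natural$ by
$$
\begin{array}{lll}
\delta_v\,\sigma(t):=t^d\,v\sigma(t),&v^\natural:=v&\text{in type }A,\\
\delta_v\,\sigma(t):=t^d\bigl(v\sigma(t)+\sigma(t)\bar v\bigr),&v^\natural:=v+\bar v&\text{in type }B.
\end{array}
$$
Note that $v^\natural=\kappa v$ on $N^+$ and $v^\natural=0$ on $N^-$.

\begin{prop}\label{lifting-prop}
Let $F\in\Der(\chi,\psi)$ and $v\in L_d$. For every grouplike $g$,
\begin{align}
F\bigl(v[\Gamma g]\,g\bigr)&=\chi(v)F(g)+F(v)\psi(g),\label{right-rule}\\
F\bigl(\delta_v(g)+gv\bigr)&=\chi(g)F(v)+F(g)\psi(v).\label{left-rule}
\end{align}
If $F$ vanishes on $(H^{\geq1}\act v)H$ and on $(H^{\geq1}\act\bar v)H$, then
\begin{equation}\label{eigen-rule}
\partial_vF+P_d\,\partial_{v^\natural}F=F(v)\chi+\psi(v)F.
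\end{equation}
\end{prop}
\begin{proof}
Adjoin $\epsilon$ with $\epsilon^2=0$. Then $1+\epsilon v$ is grouplike, and $\Gamma(1+\epsilon v)=\sigma+\epsilon\,\delta_v\sigma$. Hence
$$
(1+\epsilon v)\circ g=g+\epsilon\,v[\Gamma g]\,g,\qquad g\circ(1+\epsilon v)=g+\epsilon\bigl(\delta_v(g)+gv\bigr).
$$
Comparing coefficients of $\epsilon$ in \eqref{derivation-equation} gives \eqref{right-rule} and \eqref{left-rule}.

Now take $g=\sigma(x)$, and use \eqref{adjoint-rules} to move each $v$ and $\bar v$ to the far left. Modulo the two spaces on which $F$ is assumed to vanish, this gives $\delta_v(g)+gv\equiv\bigl(P_d(x)v^\natural+v\bigr)g$. So \eqref{left-rule} becomes \eqref{eigen-rule}.
\end{proof}

For $v\in N$, Lemma~\ref{nullvector-lemma}(iii) shows that $\partial_v$ kills all characters. In particular $\chi(v)=\psi(v)=0$.

\subsection{The filtration by length}

\begin{lemma}\label{length-lemma}
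Every $F\in\Der(\chi,\psi)$ vanishes on $N^{\geq\rho+1}$.
\end{lemma}
\begin{proof}
Suppose not. Since $F$ has bounded degree, there is a largest $r$ such that $F$ is nonzero on $N^{\geq r}$, and $r>\rho$. By Lemma~\ref{leading-lemma}, $F$ induces a nonzero functional $\dot F$ on $\Lie'\cap\Lie^r$.

Choose $m,s\geq2$ with $m+s=r+1$, and write $h=h_s$. For $v\in N$ define
$$
\mathsf{r}(v):=v[\Gamma h],\qquad\mathsf{l}(v):=\bigl(\delta_v(h)+hv\bigr)h^{-1},\qquad\phi(v):=F(vh).
$$
We extend these $K$-linearly and allow infinite sums over degrees. Both $\mathsf{r}(v)$ and $\mathsf{l}(v)$ have all their components in $N\otimes K$. For $\mathsf{r}$ this is Lemma~\ref{nullvector-lemma}(ii). For $\mathsf{l}$, the Leibniz rule shows that $\mathsf{l}(v)$ is a $K$-linear combination of conjugates of $v$ and $\bar v$ by grouplike series. Since $\chi(h)=\psi(h)=1$, equations \eqref{right-rule} and \eqref{left-rule} read
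\begin{equation}\label{two-sides}
\phi(\mathsf{r}(v))=F(v)=\phi(\mathsf{l}(v)).
\end{equation}

For a Lie element or Lie series $w$, let $\theta_w$ be the derivation of $H$ that sends $S_a$ to the degree $a$ component of $w$. If $v\in N^{\geq j}$ has length $j$ component $\dot v$, then \eqref{commutator-expansion} and (L1) give
\begin{equation}\label{first-order}
\mathsf{r}(v)\equiv v+\kappa_s\,\theta_{\dot h}(\dot v),\qquad\mathsf{l}(v)\equiv v+\kappa_j\,\theta_{\dot v}(\dot h)\qquad\text{modulo length }\geq j+s.
\end{equation}
Both correction terms have length $j+s-1>j$. So $\mathsf{r}$ is unipotent, and hence bijective, on each $N_d^{\geq j}\otimes K$. By \eqref{two-sides}, it follows that $\phi$ vanishes on $N^{\geq r+1}$, and then that $\phi=F$ on $N^{\geq r}$.

Take $j=m$. Then $\mathsf{r}(v)-\mathsf{l}(v)$ has length at least $r$ and is killed by $\phi$, so it is killed by $F$. Extract coefficients of monomials in $t_1,\ldots,t_s$ from \eqref{first-order}, and use Lemma~\ref{leading-lemma} to choose $\dot v$. This gives
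\begin{equation}\label{bracket-relation}
\dot F\bigl(\kappa_s\,\theta_u(w)-\kappa_m\,\theta_w(u)\bigr)=0
\end{equation}
for all $u\in\Lie^s$ and $w\in\Lie'\cap\Lie^m$. Exchanging the roles of $m$ and $s$, we see that \eqref{bracket-relation} holds for $u\in\Lie^s$ and $w\in\Lie^m$ as long as one of them lies in $\Lie'$.

By (L2), the space $\Lie'\cap\Lie^r$ is spanned by left-normed brackets $T=[\cdots[S_{a_1},S_{a_2}],\ldots,S_{a_r}]$ in which $a_1$ is the largest index and some index is prime to $p$. Given such a $T$, put $e=a_1+\cdots+a_\rho$ and take $m=\rho$ with
$$
w=[\cdots[S_{a_1},S_{a_2}],\ldots,S_{a_\rho}],\qquad u=[\cdots[S_e,S_{a_{\rho+1}}],\ldots,S_{a_r}].
$$
One of $u,w$ lies in $\Lie'$. Both $e$ and $\deg u$ exceed every $a_i$, so $\theta_w(u)=T$ and $\theta_u(w)=0$. Since $\kappa_\rho\neq0$, relation \eqref{bracket-relation} gives $\dot F(T)=0$. Thus $\dot F=0$, a contradiction.
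\end{proof}

\begin{remark}
The expansion \eqref{first-order} is modeled on the classical computation of commutators in the Andreadakis filtration of the automorphism group of a free group \cite{Andreadakis}. We use the group commutator $h_s$, rather than a second nullvector, because a bracket such as $[S_p,S_{2p}]$ is not the shortest component of any element of $N$.
\end{remark}

\subsection{The filtration by degree}

\begin{lemma}\label{degree-lemma}
After subtracting a combination of standard derivations for $(\chi,\psi)$, any $F\in\Der(\chi,\psi)$ vanishes on $NH$.
\end{lemma}
\begin{proof}
Let $d$ be the largest degree for which $\partial_vF\neq0$ for some $v\in N_d$. It is enough to show that $d$ can be lowered. By the choice of $d$, equation \eqref{eigen-rule} applies to every $v\in N_d$. It gives
$$
R_d\,\partial_vF=F(v)\chi\quad\text{for }v\in N_d^+,\qquad\qquad\partial_vF=F(v)\chi\quad\text{for }v\in N_d^-.
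$$
Consider a sign for which $F$ is nonzero on $N_d^\pm$. Put $\eta^+:=\chi/R_d$ or $\eta^-:=\chi$ accordingly. In the first case the equation shows that $R_d$ divides $\chi$. So in both cases $\eta^\pm$ is a character, and
\begin{equation}\label{top-derivative}
\partial_vF=F(v)\,\eta^\pm\qquad\text{for }v\in N_d^\pm.
\end{equation}
Apply this to $v[\Gamma g]$, which lies in $N_d^\pm\otimes K$. Then \eqref{right-rule} becomes
\begin{equation}\label{semi-invariance}
\eta^\pm(g)\,F(v[\Gamma g])=\psi(g)F(v)\qquad\text{for }v\in N_d^\pm.
\end{equation}

Let $\ell=\rho$ for the sign $+$, and $\ell=2$ for the sign $-$. By \eqref{parity} and Lemma~\ref{length-lemma}, we have $N_d^\pm\subseteq H^{\geq\ell}$, and $F(v)$ depends only on the length $\ell$ component of $v$. That component is a Lie element, by Lemma~\ref{leading-lemma}. So by (L3) we may write
$$
F=\sum_\alpha c_\alpha M_\alpha\quad\text{on }N_d^\pm,
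$$
where the $\alpha$ are Lyndon of length $\ell$ and sum $d$. Choose this expression so that all $c_\alpha\neq0$ and the restrictions of these $M_\alpha$ to $N_d^\pm$ are linearly independent.

The degree $a$ component of $\Gamma g$ is $R_a(g)S_a$ plus longer words. Hence $M_\alpha(v[\Gamma g])=R_\alpha(g)M_\alpha(v)$ for $v\in H^{\geq\ell}$. Comparing with \eqref{semi-invariance} gives $\psi=\eta^\pm R_\alpha$ for every $\alpha$ in the sum. Therefore $\eta^+E_\alpha^\Gamma$, or $\eta^-U_\alpha$, is a standard derivation for $(\chi,\psi)$.

The functions $E_\alpha^\Gamma$ and $U_\alpha$ have degree at most $d$. So $\partial_v$ kills $\eta^+E_\alpha^\Gamma$ and $\eta^-U_\alpha$ whenever $v\in N$ has degree greater than $d$. For $v\in N_d$ we have
$$
\partial_v(\eta^+E_\alpha^\Gamma)=E_\alpha(v^\natural)\,\eta^+,\qquad\partial_v(\eta^-U_\alpha)=2M_\alpha(v)\,\eta^-.
$$
The first equals $\kappa M_\alpha(v)\eta^+$ on $N_d^+$ and vanishes on $N_d^-$. The second vanishes on $N_d^+$, by \eqref{parity}. In view of \eqref{top-derivative}, subtracting $\kappa^{-1}\sum_\alpha c_\alpha\eta^+E_\alpha^\Gamma$ for the sign $+$ and $\frac12\sum_\alpha c_\alpha\eta^-U_\alpha$ for the sign $-$ lowers $d$.
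\end{proof}

\subsection{The entire space of derivations}

Only the nullvectors $z_k$ remain to be used. They produce the loops.

\begin{proof}[Proof of Theorem~\ref{basis-thm}]
\emph{Independence.} Suppose that a combination of standard derivations is a multiple of $\chi-\psi$. If $\deg\psi\neq\deg\chi$, it involves only the $\eta U_\alpha$, and we evaluate it at $h_2$. Otherwise it involves only the $\eta E_\alpha^\Gamma$ and $\eta W_a$, and we evaluate it at $h_\rho$. At these points characters equal $1$ and each $W_a$ vanishes, while \eqref{commutator-expansion} gives
$$
U_\alpha(h_2)=2M_\alpha(\dot h_2),\qquad E_\alpha^\Gamma(h_\rho)=\kappa M_\alpha(\dot h_\rho).
$$
The coefficients of $\dot h_s$ span $\Lie^s$. So by (L3), no $\eta U_\alpha$ or $\eta E_\alpha^\Gamma$ appears in the combination.

If some $\eta W_a$ appears, then $\chi-\psi=0$. On a list of one variable $t$, the function $\eta W_a$ has lowest term $\kappa t^a$. These terms are independent for distinct $a$, so the combination is trivial.

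\emph{Spanning.} Let $F\in\Der(\chi,\psi)$. We induct on an upper bound $n$ for the degrees of $\chi,\psi,F$. Subtracting standard derivations preserves this bound. If $n=0$, then $F=0$. By Lemma~\ref{degree-lemma} we may assume that $F$ vanishes on $NH$.

Write $\chi=\prod_kR_k^{e_k}$ and $\psi=\prod_kR_k^{f_k}$, and put $\partial_k:=\partial_{z_k}$ and $c_k:=F(z_k)$. Then $\partial_kR_k=\kappa$, and $\partial_k$ kills the other $R_a$. Hence $\chi(z_k)=\kappa e_k$ and $\psi(z_k)=\kappa f_k$. By Lemma~\ref{nullvector-lemma}(i), modulo $N$ we have $z_k^\natural\equiv\kappa z_k$ and $z_k[\Gamma g]\equiv R_k(g)z_k$. So \eqref{eigen-rule} and \eqref{right-rule} give
\begin{equation}\label{last-layer}
c_k\chi+\kappa f_kF\ =\ R_k\,\partial_kF\ =\ \kappa e_kF+c_k\psi.
\end{equation}
Thus $\kappa(e_k-f_k)F=c_k(\chi-\psi)$. If $e_k\not\equiv f_k\pmod p$ for some $k$, then $F\in\kk(\chi-\psi)$ and we are done. So assume $e_k\equiv f_k\pmod p$ for all $k$.

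We next arrange that every $c_k=0$. This already holds if $\chi\neq\psi$. If $\chi=\psi$, then \eqref{last-layer} says that $\partial_k(F/\chi)=c_k/R_k$ in the fraction field of $Q$. The operator $\partial_k^p$ is a derivation that kills $\chi$. Therefore
$$
\partial_k^pF=\chi\,\partial_k^{p-1}\Bigl(\frac{c_k}{R_k}\Bigr)=(-\kappa)^{p-1}(p-1)!\,\frac{c_k\chi}{R_k^p}=-\frac{c_k\chi}{R_{pk}}.
$$
The left side lies in $Q$. So when $c_k\neq0$, the character $R_{pk}$ divides $\chi$, and $G_k:=(\chi/R_{pk})W_k$ is a standard derivation. It is symmetric, so it vanishes on $NH$.

For $p\nmid l$, evaluation at $z_l$ is a derivation at the point $1\in H$, where characters equal $1$ and $W_k$ vanishes. Computing over $\Z_{(p)}$, we find that $G_k(z_l)=W_k(z_l)$ equals $\kappa$ if $l=k$, and $0$ otherwise. Subtracting $\kappa^{-1}\sum_kc_kG_k$ from $F$ therefore makes every $c_k$ zero.

Now \eqref{last-layer} reads $R_k\,\partial_kF=\kappa e_kF$, and there are two cases.
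\begin{itemize}
\item Some $e_k$ is prime to $p$. Then $R_k$ divides $F$, $\chi$ and $\psi$. By \eqref{descent-rules}, $F/R_k$ lies in $\Der(\chi/R_k,\psi/R_k)$.
\item Every $e_k$ is divisible by $p$. Then $\chi=\chi_1^p$ and $\psi=\psi_1^p$ for characters $\chi_1,\psi_1$, and $\partial_kF=0$ for all $k$. So $F$ vanishes on $L'H$, and $F=F_1^p$ by Lemma~\ref{nullvector-lemma}(iv). By \eqref{descent-rules}, $F_1$ lies in $\Der(\chi_1,\psi_1)$.
\end{itemize}
In both cases the degree bound drops, so the inductive hypothesis applies to $F/R_k$ or to $F_1$. Multiplication by $R_k$ and the $p$th power map are $\kk$-linear. They carry standard derivations to standard derivations, and they carry the difference of the two smaller characters to $\chi-\psi$. This completes the induction.
\end{proof}

\begin{example}
The tables list the type $A$ quivers for $n=6$ at the primes $2$ and $3$, as given by Theorem~\ref{typeA-thm}. For $p=2$, the arrow $6\to321$ arises from $6\sim33$ by splitting one part $3$ into $2+1$. The two loops at $42$ come from $c=2$ and $c=4$.

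\begin{center}
\begin{tabular}[t]{|c||c|c|}\hline
\multicolumn{3}{|c|}{$p=2$}\\\hline
$\lambda$&loops&other arrows $\lambda\to\mu$\\\hline\hline
$6$&$1$&$51,\ 42,\ 321$\\\hline
$51$&$0$&$42,\ 321$\\\hline
$42$&$2$&$321$\\\hline
$321$&$1$&$42$\\\hline
\end{tabular}
\qquad
\begin{tabular}[t]{|c||c|c|}\hline
\multicolumn{3}{|c|}{$p=3$}\\\hline
$\lambda$&loops&other arrows $\lambda\to\mu$\\\hline\hline
$6$&$1$&$51,\ 42$\\\hline
$51$&$0$&$411,\ 321$\\\hline
$42$&$0$&$321$\\\hline
$411$&$0$&$33$\\\hline
$33$&$1$&$321$\\\hline
$321$&$1$&$2211$\\\hline
$2211$&$0$&none\\\hline
\end{tabular}
\end{center}
\medskip

In type $B$ with $n=4$ and $p=3$, Theorem~\ref{typeB-thm} gives ten vertices, one loop at each of $3$ and $31$, and the four arrows $\varnothing\to21$, $\varnothing\to31$, $1\to211$ and $4\to211$. The vertices and arrows together account for $\dim D_4=16$, so the radical of this algebra has square zero.
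\end{example}

\begin{thebibliography}{99}

\bibitem{Andreadakis} S.~Andreadakis, On the automorphisms of free groups and free nilpotent groups, \emph{Proc. London Math. Soc.} 15 (1965).

\bibitem{APW} M.~D. Atkinson, G.~Pfeiffer and S.~J. van Willigenburg, The $p$-modular descent algebras, \emph{Algebr. Represent. Theory} 5 (2002).

\bibitem{AvW} M.~D. Atkinson and S.~J. van Willigenburg, The $p$-modular descent algebra of the symmetric group, \emph{Bull. London Math. Soc.} 29 (1997).

\bibitem{BGR} F.~Bergeron, A.~Garsia and C.~Reutenauer, Homomorphisms between Solomon's descent algebras, \emph{J. Algebra} 150 (1992).

\bibitem{Bidigare} T.~P. Bidigare, \emph{Hyperplane arrangement face algebras and their associated Markov chains}, PhD thesis, University of Michigan, 1997.

\bibitem{BHR} P.~Bidigare, P.~Hanlon and D.~Rockmore, A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements, \emph{Duke Math. J.} 99 (1999).

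\bibitem{BL} D.~Blessenohl and H.~Laue, The module structure of Solomon's descent algebra, \emph{J. Aust. Math. Soc.} 72 (2002).

\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem{BCR} S.~Brauner, P.~Commins and V.~Reiner, Invariant theory for the free left-regular band and a $q$-analogue, \emph{Pacific J. Math.} 322 (2023).

\bibitem{Brown} K.~S. Brown, Semigroups, rings, and Markov chains, \emph{J. Theoret. Probab.} 13 (2000).

\bibitem{Chow} C.-O. Chow, \emph{Noncommutative symmetric functions of type $B$}, PhD thesis, MIT, 2001.

\bibitem{DS} A.~B. Dieker and F.~V. Saliola, Spectral analysis of random-to-random Markov chains, \emph{Adv. Math.} 323 (2018).

\bibitem{EL1} K.~Erdmann and K.~J. Lim, The representation type of the descent algebras of type $\mathbb{A}$, arXiv:2407.06471.

\bibitem{EL2} K.~Erdmann and K.~J. Lim, The representation type of the descent algebras, arXiv:2604.21619.

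\bibitem{GR} A.~M. Garsia and C.~Reutenauer, A decomposition of Solomon's descent algebra, \emph{Adv. Math.} 77 (1989).

\bibitem{GKLLRT} I.~M. Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc, V.~S. Retakh and J.-Y. Thibon, Noncommutative symmetric functions, \emph{Adv. Math.} 112 (1995).

\bibitem{Gessel} I.~M. Gessel, Multipartite $P$-partitions and inner products of skew Schur functions, \emph{Contemp. Math.} 34 (1984).

\bibitem{Reutenauer} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Saliola} F.~V. Saliola, On the quiver of the descent algebra, \emph{J. Algebra} 320 (2008), 3866--3894.

\bibitem{Schocker} M.~Schocker, The descent algebra of the symmetric group, \emph{Fields Inst. Commun.} 40 (2004).

\bibitem{Solomon} L.~Solomon, A Mackey formula in the group ring of a Coxeter group, \emph{J. Algebra} 41 (1976), 255--264.

\end{thebibliography}

\end{document}
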